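\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{Amalgams and limit groups in $\GL(N,\ZZ)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fundamental group of a finite graph of hyperbolic groups with virtually cyclic edge groups is linear over $\ZZ$ if and only if it has an integral representation that is faithful on each vertex group. The same criterion holds for a wider class of splittings, including extensions of centralisers. It follows that if a torsion-free hyperbolic group is linear over $\ZZ$, then so are all limit groups over it, and so is every finitely generated group with the same first-order theory.
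\end{abstract}

\maketitle

\section{Introduction}

The problem of deciding when an amalgam of linear groups is linear goes back to Nisnevich (\cite{nisnevich}), who treated free products. Wehrfritz (\cite{wehrfritz}) and Shalen (\cite{shalen}) gave sufficient conditions for amalgams. More recently, Tholozan-Tsouvalas (\cite{tt}) proved that the double of an Anosov group along a maximal cyclic subgroup is linear, and Douba-Tsouvalas (\cite{dt}) handled amalgams in which membership of the edge group can be read off from one matrix entry. The usual device in this subject is to adjoin a transcendental to the coefficients, and this leaves open whether an amalgam of groups of integer matrices is again a group of integer matrices.

Call a group {\it $\ZZ$-linear} if it embeds in $\GL(N,\ZZ)$ for some $N$. That a free product of two $\ZZ$-linear groups is $\ZZ$-linear was shown only recently, by Danciger-Gu\'eritaud-Kassel (\cite{dgk}, Cor.~1.10). For infinite edge groups, the main source of $\ZZ$-linearity has been the theory of special cube complexes (\cite{haglundwise,wise}). That theory cannot apply when a vertex group is an infinite group with property (T), such as a lattice in ${\rm Sp}(n,1)$, $n \geq 2$.

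Here we give a necessary and sufficient condition that covers all splittings of hyperbolic groups over virtually cyclic subgroups. It applies to somewhat more general edge groups, which we now define.

We call a subgroup $H$ of a group $K$ {\it admissible} if $H$ is finite, or if $H$ is virtually solvable and contains an element $c$ with only finitely many $H$-conjugates such that the set
$$\Sigma(c)=\{g \in K \mid \langle c, gcg^{-1} \rangle \textrm{ is solvable}\}$$
meets only finitely many double cosets $HgH$. Every virtually cyclic subgroup of a hyperbolic group is admissible. Further examples appear in the table that closes this section.

\begin{theorem}\label{main}
Let $G$ be the fundamental group of a finite connected graph of groups in which each edge group is admissible in the vertex groups at both of its ends. Then $G$ is $\ZZ$-linear if and only if there is a homomorphism $\rho \colon G \to \GL(n,\ZZ)$, for some $n$, that is injective on every vertex group.
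\end{theorem}

The condition is clearly necessary. In the next section we start from $\rho$ and build two further integral representations $\pi$ and $\sigma$, and we show by ping-pong that $\rho \oplus \pi \oplus \sigma$ is faithful. No transversality is asked of $\rho$, and the edge groups need not act semisimply. We do not know of an earlier proof that groups satisfying the condition are even linear over $\CC$.

For instance, let $K_{1},K_{2} \subset \GL(n,\ZZ)$ be subgroups that are hyperbolic as abstract groups, and let $H$ be any virtually cyclic subgroup of $K_{1} \cap K_{2}$. Then $K_{1} \ast_{H} K_{2}$ is $\ZZ$-linear. One may also adjoin roots. If $K \subset \GL(n,\ZZ)$ is hyperbolic and $c \in K$ has infinite order, then $\langle K,x \mid x^{m}=c \rangle$ is $\ZZ$-linear for all $m \geq 1$. Here we let $K$ act diagonally on $(\ZZ^{n})^{m}$ and put $\rho(x)(v_{1},\dots,v_{m})=(cv_{m},v_{1},\dots,v_{m-1})$.

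It is not enough to assume that the vertex groups are $\ZZ$-linear separately, since some amalgams of two cocompact lattices in ${\rm Sp}(n,1)$ along a cyclic subgroup are not linear (\cite{tt}). Nor can admissibility simply be dropped. The double of ${\rm SL}(3,\ZZ)$ along a cyclic subgroup that is Zariski dense in a maximal real split torus maps to ${\rm SL}(3,\ZZ)$ injectively on both factors, but it is not linear (\cite{dt}, Th.~1.1).

Our main application is to limit groups. Given a group $\Gamma$, we call a finitely generated group $L$ a {\it $\Gamma$-limit group} if every finite subset of $L$ is mapped injectively by some homomorphism $L \to \Gamma$. Limit groups over hyperbolic groups are the basic objects in Sela's study of their first-order theory (\cite{sela}). If $\Gamma$ is $\ZZ$-linear, then an ultraproduct of these homomorphisms makes $L$ linear over some field of characteristic zero, but gives no integrality. For $\Gamma$ free, $\ZZ$-linearity of $L$ follows from Wise's theorem that $L$ is virtually special (\cite{wise}). Recall that a finitely generated group is {\it toral relatively hyperbolic} if it is torsion-free and hyperbolic relative to finitely many free abelian subgroups of finite rank.

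\begin{theorem}\label{limit}
Let $\Gamma$ be a $\ZZ$-linear group that is torsion-free hyperbolic, or more generally toral relatively hyperbolic. Then every $\Gamma$-limit group is $\ZZ$-linear. In particular, so is every finitely generated group with the same universal theory as $\Gamma$.
\end{theorem}

Thus $\ZZ$-linearity is an elementary invariant of torsion-free hyperbolic groups. The theorem applies to all torsion-free cocompact arithmetic lattices of rank one, including the complex and quaternionic hyperbolic ones.

We deduce Theorem \ref{limit} from Theorem \ref{main} as follows. An {\it extension of a centraliser} of a group $K$ is a group
$$K'=\langle K,t \mid tht^{-1}=h \textrm{ for all } h \in H \rangle,$$
where $H$ is the centraliser of a non-trivial element of $K$. A group is {\it CSA} if its maximal abelian subgroups are malnormal, in which case the centraliser of each non-trivial element is maximal abelian. We use three known facts.

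\begin{itemize}
\item Toral relatively hyperbolic groups are CSA (\cite{groves}).
\item An extension of a centraliser of a toral relatively hyperbolic group is toral relatively hyperbolic (\cite{dahmani}).
\item If $\Gamma$ is toral relatively hyperbolic, then every $\Gamma$-limit group embeds in a group obtained from $\Gamma$ by finitely many extensions of centralisers (Kharlampovich-Myasnikov, \cite{km}, Th.~E).
\end{itemize}

By induction, it therefore suffices to show that $K'$ is $\ZZ$-linear whenever $K$ is CSA and $\ZZ$-linear. The group $K'$ is the fundamental group of a loop with vertex group $K$ and edge group $H$, and $H$ is admissible in $K$ by the last row of the table. For $\rho$ we take the retraction $K' \to K$ that kills $t$, followed by a faithful integral representation of $K$. Theorem \ref{main} now applies.

For the last assertion, let $L=\langle x_{1},\dots,x_{k} \mid R \rangle$ have the same universal theory as $\Gamma$. As $\Gamma$ is linear, Hilbert's basis theorem gives a finite set $R_{0} \subset R$ with the same solutions in $\Gamma^{k}$ as $R$. Let $w_{1},\dots,w_{l}$ be words that are non-trivial in $L$. The existential sentence stating that some solution of $R_{0}$ has all $w_{i} \neq 1$ holds in $L$, and hence in $\Gamma$. This provides a homomorphism $L \to \Gamma$ that kills no $w_{i}$, so $L$ is a $\Gamma$-limit group.

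\medskip

The following table lists the admissible pairs $H \subset K$ that we have in mind. Its last column names a subgroup that contains $\Sigma(c)$, for a suitable $c$, and in which $H$ has finite index. In the third row, $P$ is an infinite, finitely generated, virtually nilpotent peripheral subgroup. The entries are verified after the proof of Theorem \ref{main}.

\medskip

\begin{center}
\begin{tabular}{|c|c|c|} \hline
\multicolumn{3}{|c|}{Admissible pairs} \\ \hline
$K$ & $H$ & $\Sigma(c)$ lies in \\ \hline
arbitrary & finite & (no condition) \\ \hline
hyperbolic & infinite virtually cyclic & commensurator of $H$ \\ \hline
relatively hyperbolic & finite index in $P$ & $P$ \\ \hline
non-trivial CSA & maximal abelian & $H$ \\ \hline
\end{tabular}
\end{center}

\section{Ping-pong}

The mechanism of the proof is already visible in a $3 \times 3$ example, which we treat first. Let
$$U=\left(\begin{array}{ccc} 1&0&0\\ 1&1&0\\ 1&2&1 \end{array}\right), \quad
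S=\left(\begin{array}{rcc} -1&0&6\\ 0&1&0\\ 0&0&1 \end{array}\right), \quad S_{j}=U^{j}SU^{-j}.$$
We claim that the involutions $S_{j}$, $j \in \ZZ$, generate the free product of the groups $\langle S_{j} \rangle$.

Put $v_{i}=(1,i,i^{2})^{T}$, so that $Uv_{i}=v_{i+1}$ and
$$S_{j}v_{i}=v_{i}+\bigl(6(i-j)^{2}-2\bigr)v_{j}.$$
Let $X_{i}$ be the cone of finite sums $x=\sum x_{k}v_{k}$ in which all $x_{k} \geq 0$ and $x_{i}$ is more than half of $\sum x_{k}$. If $x \in X_{i}$ and $j \neq i$, then $S_{j}x=x+\lambda v_{j}$ with
$$\lambda \geq 6x_{i}-2\sum x_{k} > \sum x_{k}.$$
Hence $S_{j}X_{i} \subseteq X_{j}$. A product $S_{j_{1}} \cdots S_{j_{k}}$ with consecutive indices distinct therefore carries $v_{j_{k}}$ into $-X_{j_{1}}$. The first co-ordinate changes sign, so the product is not the identity.

All that we used about the function $(i-j)^{2}$ is that it is non-negative, that it is at least $1$ on consecutive indices, that it vanishes on the diagonal, and that as an infinite matrix it has finite rank. We now carry this over to trees.

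Let $G$ act on a simplicial tree $T$, and let $E$ be the set of unoriented edges. Two edges are {\it adjacent} if they are distinct and share a vertex. By a {\it separating kernel} we mean a function $\varphi \colon E \times E \to \ZZ$ such that
\begin{itemize}
\item[(i)] $\varphi(ge,gf)=\varphi(e,f)$ for all $g \in G$ and $e,f \in E$;
\item[(ii)] $\varphi$ has {\it finite rank}, that is, the functions $\varphi(\,\cdot\,,f)$ span a finite-dimensional vector space over $\QQ$;
\item[(iii)] $\varphi(e,f) \geq 0$ and $\varphi(e,e)=0$ for all $e,f \in E$;
\item[(iv)] $\varphi(e,f) \geq 1$ whenever $e$ and $f$ are adjacent.
\end{itemize}

\begin{theorem}\label{pingpong}
Suppose that there is a separating kernel, and let $o$ be a vertex of $T$. Then there are representations $\pi$ and $\sigma$ of $G$ on a free abelian group of finite rank such that every element of $\ker \pi \cap \ker \sigma$ fixes $o$.
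\end{theorem}

\begin{proof}
Let $\ZZ[E]$ be the free abelian group on $E$. For $x=\sum x_{e}e \in \ZZ[E]$ and $f \in E$, define
$$\mu(x)=\sum_{e} x_{e}, \qquad \lambda_{f}(x)=\sum_{e} x_{e}\bigl(6\varphi(e,f)-2\bigr), \qquad s_{f}(x)=x+\lambda_{f}(x)f.$$
By (iii) we have $\lambda_{f}(f)=-2$, so $s_{f}(f)=-f$ and $s_{f}^{2}=1$.

Let $N$ be the common kernel of $\mu$ and all the $\lambda_{f}$, and put $\Lambda=\ZZ[E]/N$. By (ii), $N$ is already the common kernel of finitely many of these functionals. Thus $\Lambda$ embeds in some $\ZZ^{m}$ and is free abelian of finite rank. Each $s_{f}$ fixes $N$ pointwise and so acts on $\Lambda$, and $\mu$ descends to $\Lambda$. By (i), the permutation action of $G$ on $\ZZ[E]$ preserves $N$. It induces a representation $\pi$ on $\Lambda$ with
$$\pi(g)s_{f}\pi(g)^{-1}=s_{gf}.$$

For vertices $u,v$, let $e_{1},\dots,e_{k}$ be the successive edges of the geodesic from $u$ to $v$, and put $s(u,v)=s_{e_{1}} \cdots s_{e_{k}} \in \GL(\Lambda)$. Since $T$ is a tree and the $s_{f}$ are involutions, $s(u,v)s(v,w)=s(u,w)$. We set
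$$\sigma(g)=s(o,go)\pi(g).$$
This is a representation, because
$$\sigma(g)\sigma(h)=s(o,go)\,s(go,gho)\,\pi(gh)=\sigma(gh).$$
If $\pi(g)=\sigma(g)=1$, then $s(o,go)=1$. So it remains to show that $s(u,v) \neq 1$ for $u \neq v$.

The ping-pong tables are
$$X_{e}=\{x \in \ZZ[E] \mid x_{d} \geq 0 \textrm{ for all } d \in E, \textrm{ and } 2x_{e}>\mu(x)\}.$$
Note that $e \in X_{e}$ and that $\mu$ is positive on $X_{e}$. We claim that
\begin{equation}\label{inclusion}
s_{f}X_{e} \subseteq X_{f} \quad \textrm{whenever $e$ and $f$ are adjacent.}
\end{equation}
Indeed, for $x \in X_{e}$, conditions (iii) and (iv) give
$$\lambda_{f}(x) \geq 6x_{e}-2\mu(x)>\mu(x)>0.$$
So $y=s_{f}(x)$ has non-negative coefficients, and
$$2y_{f} \geq 2\lambda_{f}(x)>\lambda_{f}(x)+\mu(x)=\mu(y).$$

Now let $e_{1},\dots,e_{k}$ be a geodesic with $k \geq 1$. Starting from $s_{e_{k}}(e_{k})=-e_{k}$ and applying (\ref{inclusion}) repeatedly, we get $s_{e_{1}} \cdots s_{e_{k}}(e_{k}) \in -X_{e_{1}}$. The functional $\mu$ is negative on this vector, whereas $\mu(e_{k})=1$. As $\mu$ is defined on $\Lambda$, the product acts non-trivially on $\Lambda$.
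\end{proof}

\section*{Kernels from a representation}

From now on $G$ and $\rho$ are as in Theorem \ref{main}. Let $T$ be the barycentric subdivision of the Bass-Serre tree, and let $o$ be a vertex of the original tree. The stabiliser of $o$ is conjugate to a vertex group, so $\rho$ is injective on it. If we can find a separating kernel, then $\rho \oplus \pi \oplus \sigma$ is faithful by Theorem \ref{pingpong}, and Theorem \ref{main} is proved.

Each edge $e$ of $T$ joins an original vertex $v$ to a midpoint. Let $H$ and $K$ be the stabilisers of $e$ and $v$. Then $H$ is admissible in $K$, and $\rho$ is injective on $K$. By a {\it gauge} for $e$ we mean a function $\theta \colon G \to \ZZ$ such that
\begin{itemize}
\item[(v)] $\theta(hgh')=\theta(g)$ for all $h,h' \in H$ and $g \in G$;
\item[(vi)] the function $(g,g') \mapsto \theta(g^{-1}g')$ has finite rank;
\item[(vii)] $\theta \geq 0$ and $\theta(1)=0$;
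\item[(viii)] $\theta(g) \neq 0$ for all $g \in K \setminus H$.
\end{itemize}

Suppose that we have a gauge for one edge $e$ in each of the finitely many orbits of edges. On the orbit of $e$ put $\varphi(ge,g'e)=\theta(g^{-1}g')$, which is well defined by (v). On pairs of edges in different orbits put $\varphi=1$. Conditions (i) and (iii) are immediate. Condition (ii) holds because $\varphi$ consists of finitely many blocks of finite rank.

For (iv), we need only consider $e$ and an adjacent edge $ge$. They cannot share a midpoint, since $G$ acts on the Bass-Serre tree without inversions. So they share $v$, which forces $g \in K \setminus H$, and then $\theta(g) \geq 1$ by (vii) and (viii).

It remains to construct gauges. Condition (vi) is preserved under sums, and it holds for two kinds of functions. The first are those that factor through a finite quotient of $G$. The second are polynomials in the entries of $\rho(g)$ and $\rho(g)^{-1}$. For these, $\theta(g^{-1}g')$ is a polynomial in the entries of $\rho(g)^{\pm 1}$ and $\rho(g')^{\pm 1}$, and hence a finite sum of products of a function of $g$ with a function of $g'$.

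\section*{Case $H$ finite}

Write $\|A\|^{2}$ for the sum of the squares of the entries of a matrix $A$, and put
$$\theta(g)=\prod_{h,h' \in H} \|\rho(hgh')-I\|^{2}.$$
Conditions (v)--(vii) are clear. If $\theta(g)=0$, then $\rho(g) \in \rho(H)$. For $g \in K$ this means that $g \in H$, which is (viii).

\section*{Case $H$ infinite}

For $a,b \in \GL(n,\ZZ)$, define
$$\psi(a,b)=\sum_{w} \bigl(\tr\, w(a,b)-\tr\, w(a,a)\bigr)^{2},$$
where $w$ runs over the words of length at most $2n^{2}$ in two letters, without inverses. This is a polynomial with integer coefficients in the entries of $a$ and $b$. It is non-negative, it is unchanged by simultaneous conjugation, and $\psi(a,a)=0$. The following is a form of the classical fact that traces determine the semisimplification of a representation.

\begin{lemma}\label{trace}
If $\psi(a,b)=0$, then $\langle a,b \rangle$ is solvable.
\end{lemma}

\begin{proof}
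Let $A \subset M_{n}(\QQ) \times M_{n}(\QQ)$ be the unital algebra generated by $(a,a)$ and $(b,a)$. The span of the words of length at most $k$ in these generators grows strictly with $k$ until it equals $A$. Since $\dim A \leq 2n^{2}$, the words of length at most $2n^{2}$ span $A$. The hypothesis therefore gives $\tr\, x=\tr\, y$ for all $(x,y) \in A$.

Let $B$ be the unital algebra generated by $a$ and $b$, and put $J=\{x \mid (x,0) \in A\}$. This is a two-sided ideal of $B$ on which the trace vanishes. All positive powers of an element of $J$ have trace zero, so every element of $J$ is nilpotent. As $B$ is finite-dimensional, $J$ is a nilpotent ideal.

Now $b-a \in J$, so $B/J$ is commutative. Also $B$ contains $a^{-1}$ and $b^{-1}$, by the Cayley-Hamilton theorem. Hence the commutator subgroup of $\langle a,b \rangle$ lies in the nilpotent group $1+J$.
\end{proof}

Let $c \in H$ be as in the definition of admissibility, and let $C$ be its finite conjugacy class in $H$. Put
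$$\theta_{1}(g)=\prod_{a,b \in C} \psi\bigl(\rho(a),\rho(gbg^{-1})\bigr).$$
Replacing $g$ by $hgh'$ has the effect of replacing $a$ by $h^{-1}ah$ and $b$ by $h'bh'^{-1}$, which permutes the factors. So $\theta_{1}$ satisfies (v). It also satisfies (vi), and it satisfies (vii) because of the factors with $a=b$.

Suppose that $g \in K$ and $\theta_{1}(g)=0$. By Lemma \ref{trace} and the injectivity of $\rho$ on $K$, there are $a=hch^{-1}$ and $b=h'ch'^{-1}$ in $C$ such that $\langle a,gbg^{-1} \rangle$ is solvable. Conjugating by $h^{-1}$, we find that $h^{-1}gh' \in \Sigma(c)$. Thus the zeros of $\theta_{1}$ in $K \setminus H$ lie in finitely many double cosets $Hg_{1}H,\dots,Hg_{r}H$, with all $g_{j} \in K \setminus H$.

If $r=0$, then $\theta_{1}$ is a gauge. This is the only situation needed for Theorem \ref{limit}.

If $r>0$, we use the fact that a virtually solvable subgroup of $\GL(n,\ZZ)$ is closed in the congruence topology (\cite{segal}, Ch.~4). This says that a matrix of $\GL(n,\ZZ)$ outside the subgroup remains outside it after reduction modulo some positive integer. No $\rho(g_{j})$ lies in $\rho(H)$, so there is a single modulus $q$ such that no $\rho(g_{j})$ is congruent modulo $q$ to an element of $\rho(H)$.

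Let $\theta_{2}(g)$ be $0$ if $\rho(g)$ is congruent modulo $q$ to an element of $\rho(H)$, and $1$ otherwise. Then $\theta_{2}$ satisfies (v)--(vii), and it equals $1$ on each $Hg_{j}H$. Therefore $\theta_{1}+\theta_{2}$ is a gauge. This completes the proof of Theorem \ref{main}.

\begin{remark}
Admissibility was used only to produce gauges. Suppose instead that $K_{1},K_{2} \subset \GL(n,\ZZ)$ have a common subgroup $H \subset \{1\} \times \GL(n-1,\ZZ)$, and that no element of $K_{1} \setminus H$ or $K_{2} \setminus H$ has top-left entry $1$. Under this hypothesis, Douba-Tsouvalas embed $K_{1} \ast_{H} K_{2}$ in $\GL(n+1,\ZZ[t])$ (\cite{dt}, Th.~2.1). For the natural map $\rho \colon K_{1} \ast_{H} K_{2} \to \GL(n,\ZZ)$, the function $(\rho(g)_{11}-1)^{2}$ is a gauge. So the variable $t$ can be removed at the cost of raising the dimension.
\end{remark}

\section*{The pairs in the table}

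The first row holds by definition.

Let $K$ be hyperbolic and $H$ infinite virtually cyclic. Take for $c$ a generator of an infinite cyclic normal subgroup of $H$, so that $c$ has at most two $H$-conjugates. Solvable subgroups of hyperbolic groups are virtually cyclic. So for $g \in \Sigma(c)$, the groups $\langle c \rangle$ and $g \langle c \rangle g^{-1}$ are commensurable. The commensurator of $\langle c \rangle$ in a hyperbolic group is virtually cyclic, and hence contains $H$ with finite index.

Let $K$ be relatively hyperbolic and $H$ of finite index in $P$. Take for $c$ a non-trivial central element of a torsion-free nilpotent subgroup of finite index in $H$. It has finitely many $H$-conjugates. If $g \notin P$, then $c$ and $gcg^{-1}$ are parabolic elements of infinite order with different fixed points on the Bowditch boundary. Sufficiently high powers of them generate a free group of rank two, so $g \notin \Sigma(c)$.

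Finally, let $K$ be a non-trivial CSA group and $H$ a maximal abelian subgroup. Take any $c \neq 1$ in $H$, and suppose that $Q=\langle c,gcg^{-1} \rangle$ is solvable. The last non-trivial term of the derived series of $Q$ lies in a maximal abelian subgroup $M$ of $K$. Since $Q$ normalises this term and $M$ is malnormal, we get $Q \subset M$. So $gcg^{-1}$ commutes with $c$. Malnormality of $H$ now gives first $gcg^{-1} \in H$ and then $g \in H$.

\section{Where the ping-pong tables come from}

Replace the number $6$ in the definition of $\lambda_{f}$ by a variable $t$. Along a geodesic $e_{1},\dots,e_{k}$, the quantity $\mu(s_{e_{1}} \cdots s_{e_{k-1}}e_{k})$ becomes a polynomial in $t$ with leading term
$$\varphi(e_{2},e_{1})\varphi(e_{3},e_{2}) \cdots \varphi(e_{k},e_{k-1})\,t^{k-1}.$$
For this term to survive, $\varphi$ need only be non-zero on adjacent edges. Arguments by degree of this kind are those of Shalen (\cite{shalen}) and Douba-Tsouvalas (\cite{dt}), and the idea of detecting the edge group by a bi-invariant matrix coefficient is taken from the latter.

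The obstacle to substituting an integer for $t$ lies in the lower terms. They involve the values of $\varphi$ on distant edges, which can be very large and which we have no means of estimating. Building $\varphi$ out of squares makes estimates unnecessary, since these values then all contribute with the same sign. Signs play the same role in the theory of linear reflection groups of Tits and Vinberg (\cite{vinberg}), and invariant convex cones also underlie the treatment of free products in \cite{dgk}.

Unlike in a Coxeter group, distant edges here may have $\varphi=0$ without being equal, so some negative contributions remain. They all come from the constant $-2$, and so add up to at most twice the total weight $\mu(x)$. Requiring the most recent edge to carry more than half of the weight is enough to absorb them, and this requirement is the definition of $X_{e}$.

Integrality enters the inequality only through the fact that a positive integer is at least $1$. For groups of rational matrices there is no such gap, and our argument does not decide the analogous question over $\QQ$.

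\end{document}
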